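\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title{An elementary proof that monotone maps\\ with dense periodic points are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemmens, van Gaans and van Imhoff proved Hirsch's conjecture that a monotone homeomorphism of a connected open subset of $\mathbb R^d$ is periodic if its periodic points are dense. We give a short proof that uses only convexity, compactness and connectedness. It needs no fixed point theorem and no duality, and it does not use Montgomery's theorem on pointwise periodic homeomorphisms. We also show that the map need not be assumed invertible or continuous.
\end{abstract}

\section{Introduction}

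Let $V$ be a finite-dimensional real vector space. Let $C\subseteq V$ be a closed convex cone with $C\cap(-C)=\{0\}$ and nonempty interior $C^\circ$. Write $x\le y$ if $y-x\in C$, and $x\ll y$ if $y-x\in C^\circ$. A map $f$ is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$. An \emph{iterate} of $f$ is a map $f^n$ with $n\ge1$, and a point is \emph{periodic} if some iterate fixes it.

\begin{theorem}
Let $\Omega\subseteq V$ be open and connected, and let $f\colon\Omega\to\Omega$ be continuous and monotone. If the periodic points of $f$ are dense in $\Omega$, then some iterate of $f$ is the identity on $\Omega$.
\end{theorem}

\paragraph{Previous work.}
Hirsch \cite{H1} conjectured this for injective maps and proved it when $C$ is polyhedral. Lemmens, van Gaans and van Imhoff \cite[Theorem 3.1]{LGI} proved it for homeomorphisms and all cones $C$. Hirsch \cite{H2} then used their theorem to prove the analogue for flows. The proof in \cite{LGI} is the only one for general cones that I know of in the literature. It has three stages.
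\begin{enumerate}
\item Periodic points are shown to be stable. Zorn's lemma and a fixed point theorem of Dancer and Hess \cite{DH} then produce connected chains of periodic points. It follows that periodic points are dense in each set $(x\pm\partial C)\cap\Omega$.
\item Straszewicz's theorem on exposed points \cite[Theorem 18.6]{R} and two perturbation lemmas in the dual cone give finitely many periodic points on $x\pm\partial C$ that determine $x$. So every $x$ is periodic.
\item Montgomery's theorem \cite{M}, which rests on Newman's theorem on periodic transformations of manifolds \cite{N}, gives a common period. Hirsch's polyhedral proof needs this stage too.
\end{enumerate}

\paragraph{What is new.}
The main contribution is the proof in Section~2. It consists of two short lemmas and a connectedness argument, and it uses none of the results just listed.

Lemma~\ref{trap} is the key point. It restricts the direction in which a point can move, using a single fixed point that is subject only to \emph{open} conditions. Such points are supplied directly by the density hypothesis. So we never have to find periodic points on the boundary of a cone, or study the geometry of that boundary. Lemma~\ref{pin} deduces that finitely many periodic points in a ball control a whole neighbourhood of a given boundary point of the ball. We apply it once to find an iterate that is the identity on some open set, and once more to show that this open set is all of $\Omega$.

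The proof does not use invertibility of $f$. Section~3, which is not needed for the Theorem, removes the continuity hypothesis and records a version for groups.

Three ideas are borrowed. Determining a point by finitely many periodic points is the strategy of \cite{LGI}. The observation that dense periodic points prevent a forward invariant set from shrinking appears, for order intervals, in \cite[Proposition 4]{H1}. The touching ball in the last step is the familiar device from the proof of Hopf's strong maximum principle.

\section{Proof of the Theorem}

We may assume $V\ne\{0\}$ and $\Omega\neq\emptyset$. Fix an inner product on $V$, and let $P$ be the set of periodic points of $f$. We use three basic facts.
\begin{itemize}
\item The order intervals $[a,b]=\{z\in V: a\le z\le b\}$ are convex. For $u\in C^\circ$, the intervals $[p-\varepsilon u,p+\varepsilon u]$, $\varepsilon>0$, form a neighbourhood base at $p$. Indeed, $[-u,u]$ is a neighbourhood of $0$. It is bounded, because if $-u\le v_k\le u$ and $|v_k|\to\infty$, then a limit point of $v_k/|v_k|$ is a unit vector in $C\cap(-C)$.
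\item Every $z\in\Omega$ is a limit of periodic points $z'\gg z$, since $z$ lies in the closure of the open set $\Omega\cap(z+C^\circ)$.
\item Replacing $C$ by $-C$ reverses the order. It changes neither the hypotheses nor the family of order intervals, so whatever we prove holds for both orders.
\end{itemize}

\begin{lemma}\label{trap}
Let $a$ and $x$ lie in an order interval $I\subseteq\Omega$. Let $g$ be an iterate of $f$ with $g(a)=a$, and put $y=g(x)$. If $x+t(x-y)\ll a$ for some $t>0$, then $x\le a$.
\end{lemma}

\begin{proof}
Put
\[
A=\{z\in\Omega: z\ge a,\ z\ge x\},\qquad A'=\{z\in\Omega: z\ge a,\ z\ge y\}.
\]
Every $z\in A'$ satisfies $z\gg x$, because
\[
(1+t)(z-x)=(z-a)+t(z-y)+\bigl(a-x-t(x-y)\bigr)\in C+C+C^\circ\subseteq C^\circ .
\]
Together with monotonicity, this gives $g(A)\subseteq A'\subseteq A$. Hence every periodic point in $A$ lies in $A'$. Any $z\in A$ is a limit of periodic points $z'\gg z$. These lie in $A$, hence in $A'$, and $A'$ is closed in $\Omega$. So $z\in A'$. Thus \emph{every $z\in A$ satisfies $z\gg x$.}

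Let $b$ be the largest element of $I$. The line segment from $a$ to $b$ lies in $\Omega\cap(a+C)$ and ends in $x+C$. If $a\notin x+C$, the segment contains a boundary point $z$ of $x+C$. Then $z\in A$, but $z\gg x$ fails. This contradiction shows that $x\le a$.
\end{proof}

\begin{lemma}\label{pin}
Let $B\subseteq\Omega$ be an open ball and let $p\in\Omega\cap\partial B$. There is a finite set $F\subseteq P\cap B$ such that every iterate of $f$ that fixes $F\cup\{p\}$ pointwise is the identity on a neighbourhood of $p$.
\end{lemma}

\begin{proof}
Fix an order interval $I\subseteq\Omega$ with $p\in I^\circ$. We claim that for each unit vector $e$ there are a real number $s\ne0$ and a point $a\in P\cap B\cap I$ such that, for one of the two orders,
\begin{equation}\label{one}
p+se\ll a\quad\text{and}\quad p\not\le a .
\end{equation}
Since $e\notin C\cap(-C)$, we may assume by symmetry that $e\notin C$. As $C$ is closed, the set $(e+C^\circ)\setminus C$ is open and nonempty. So it contains a vector $w$ that is not tangent to $\partial B$ at $p$. Then $a=p+sw$ lies in $B\cap I^\circ$ for some small $s\ne0$. This point satisfies \eqref{one} for the given order if $s>0$, and for the reversed order if $s<0$. The conditions on $a$ are open, so we may replace $a$ by a nearby periodic point. This proves the claim.

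For fixed $a$ and $s$, the conditions \eqref{one} are also open in $(p,e)$. By compactness of the unit sphere, there are therefore a finite set $F\subseteq P\cap B\cap I$ and an open neighbourhood $N\subseteq I$ of $p$ with the following property. For each unit vector $e$ there are $s\neq0$, $a\in F$ and one of the two orders such that
\begin{equation}\label{two}
z+se\ll a\quad\text{and}\quad z\not\le a\qquad\text{for all }z\in N .
\end{equation}

Let $g$ be an iterate that fixes $F\cup\{p\}$ pointwise. Suppose that two distinct points $x,y\in N$ lie on the same periodic orbit of $g$. Apply \eqref{two} to $e=(x-y)/|x-y|$, and put $t=|s|/|x-y|$. We obtain
\begin{align*}
x+t(x-y)\ll a\quad&\text{and}\quad x\not\le a &&\text{if } s>0,\\
y+t(y-x)\ll a\quad&\text{and}\quad y\not\le a &&\text{if } s<0.
\end{align*}
Each of $x,y$ is mapped to the other by an iterate of $g$, and these iterates fix $a$. So both cases contradict Lemma~\ref{trap}.

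It follows that $g$ fixes every periodic point in the open neighbourhood $N\cap g^{-1}(N)$ of $p$. By density and continuity, $g$ is the identity there.
\end{proof}

\begin{proof}[Proof of the Theorem]
Choose $p\in P$ and an open ball $B\subseteq\Omega$ with $p\in\partial B$, and let $F$ be given by Lemma~\ref{pin}. Since $F\cup\{p\}$ is a finite set of periodic points, some iterate $g$ fixes it pointwise. By Lemma~\ref{pin}, the interior $U$ of the fixed point set of $g$ is nonempty.

Suppose $U\ne\Omega$. As $\Omega$ is connected, there is a point $r\in\Omega\cap\partial U$. Take $q\in U$ so close to $r$ that the closed ball with centre $q$ and radius $|r-q|$ lies in $\Omega$. Let $p'$ be a point of $V\setminus U$ nearest to $q$, and let $B'$ be the open ball with centre $q$ and radius $|p'-q|\le|r-q|$. Then $B'\subseteq U$ and $p'\in\Omega\cap\partial B'$. The map $g$ fixes every point of $B'$, and by continuity it fixes $p'$. Lemma~\ref{pin}, applied to $B'$ and $p'$, gives $p'\in U$, a contradiction. Hence $g$ is the identity on $\Omega$.
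\end{proof}

\section{Two complements}

First, the word ``continuous'' can be deleted from the Theorem.

\begin{proposition}
Let $\Omega\subseteq V$ be open. If $f\colon\Omega\to\Omega$ is monotone and its set $P$ of periodic points is dense, then $f$ is continuous.
\end{proposition}

\begin{proof}
We have $f(P)=P$. Moreover, if $c,z\in P$ and $f(c)\le f(z)$, then $c\le z$: apply $f^{n-1}$, where $n$ is a common period of $c$ and $z$.

Fix $x\in\Omega$ and choose periodic points $z_k\gg x$ with $z_k\to x$. We claim that the vectors $v_k=f(z_k)-f(x)\in C$ tend to $0$. If not, then along a subsequence $|v_k|\ge\varepsilon>0$, where $\varepsilon$ is so small that the closed $\varepsilon$-ball about $f(x)$ lies in $\Omega$. Along a further subsequence, the points $m_k=f(x)+\varepsilon v_k/|v_k|$ converge to some $m\in\Omega$. Since $m\ge f(x)$ and $m\ne f(x)$, we have $m\not\le f(x)$. As $f(P)$ is dense, there is $c\in P$ with $f(c)\ll m$ and $f(c)\not\le f(x)$. For large $k$ in the subsequence, $f(c)\le m_k\le f(z_k)$, and hence $c\le z_k$. In the limit $c\le x$, so $f(c)\le f(x)$. This contradiction proves the claim.

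Reversing the order, we also obtain periodic points $y_k\ll x$ with $f(y_k)\to f(x)$. Let $u\in C^\circ$ and $\delta>0$. For large $k$, the map $f$ sends the neighbourhood $[y_k,z_k]\cap\Omega$ of $x$ into
\[
[f(y_k),f(z_k)]\subseteq[f(x)-\delta u,\,f(x)+\delta u].
\]
So $f$ is continuous at $x$.
\end{proof}

Second, the proof of the Theorem applies to groups.

\begin{proposition}
Let $G$ be a group of monotone homeomorphisms of a connected open set $\Omega\subseteq V$. If the points with finite $G$-orbit are dense in $\Omega$, then $G$ is finite.
\end{proposition}

\begin{proof}
In Section~2, let $P$ be the set of points with finite $G$-orbit, and read ``element of $G$'' for ``iterate of $f$''. The set $P$ is dense and its points are periodic under every $g\in G$, so both lemmas hold with the same proofs. The proof of the Theorem shows that the pointwise stabiliser of the finite set $F\cup\{p\}\subseteq P$ is trivial. This stabiliser has finite index in $G$.
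\end{proof}

\end{document}
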